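\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of the conditioning bounds for reflection traveltime tomography in layered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Baek and Demanet on the conditioning of traveltime tomography with reflected rays in a layered medium. The theorem consists of two lower bounds on the condition number, exponential and root-exponential, and an upper bound for polynomial discretizations. After a change of variables the traveltime becomes a power series with square-summable coefficients, and all three bounds come from the Cauchy--Schwarz inequality for such series. No Hankel matrices, eigenvalue inequalities or asymptotics of orthogonal polynomials are needed. The theorem is obtained at full strength, and the constant in the root-exponential bound improves from about $1.2465$ to $\sqrt2$.
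\end{abstract}

\section{Introduction}

\subsection{Problem setup and context}

Let a slab $0\le z\le h$ have a wave speed $c(z)$ that depends on depth alone, and suppose that traveltimes are measured at the top. Rays that turn inside the slab lead to an Abel equation, whose inversion is only mildly unstable. Rays that bounce off the bottom lead to a Fredholm equation of the first kind. Geophysicists have long known that reflection data pose an unstable problem, see for instance Delprat-Jannaud and Lailly \cite{DL}. Baek and Demanet \cite{BD} measured the instability: with $N$ unknowns, the condition number of every reasonable discretization grows at least root-exponentially in $N$.

\bigskip

Their proof expands the kernel in Legendre polynomials and arrives at a weighted Hankel matrix. The exponential lower bound is a Hilbert--Schmidt estimate for the tail of this matrix. For the root-exponential bound, the operator is cut into infinitely many pieces, a rank is allotted to each, and the pieces are reassembled by Weyl's inequality. The upper bound uses Aitken's description of the inverse of a moment matrix, the asymptotics of Szeg\H{o} \cite{Szego} and of Widom and Wilf \cite{WW}, and a rank-one approximation.

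\bigskip

General tools for bounding singular values from above have appeared since, notably those of Beckermann and Townsend \cite{BT} for structured matrices and of Webb \cite{Webb} for analytic kernels. Their explicit rates on intervals rest on Zolotarev's extremal problem, which is solved by elliptic functions. When grazing rays are allowed, the kernel is singular at a corner of its domain, and a truncation would be needed before these tools apply. They also do not address the upper bound on the condition number. We know of no proof of the whole theorem other than the original one.

\bigskip

We keep the first step of \cite{BD}, the Legendre expansion, and read it as saying that the traveltime is essentially a function $f$ in the Hardy space of the unit disk. Two observations then replace the rest of the argument.
\begin{itemize}
\item With $N$ unknowns, we can make $f$ \emph{vanish} at any $N-1$ points. The two lower bounds correspond to two choices of these points.
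\item If the unknown is a polynomial, so is $f$. The upper bound expresses how fast a polynomial can \emph{grow} between an interval and the unit circle.
\end{itemize}

The ingredients are classical. Bounding widths by prescribing zeros and dividing by a Blaschke product is the method of Fisher and Micchelli \cite{FM}. The closest uses of it that we know are by Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LLQR} and by Queff\'elec and Seip \cite{QS}, who obtain root-exponential decay for composition operators. Geometrically clustered zeros go back to Newman \cite{Newman}, and hyperbolic tangents of equispaced points are the sinc nodes used by Stenger \cite{Stenger}. The growth estimate is a weighted form of Bernstein's inequality on ellipses \cite{Bernstein}, and the idea of localizing it at one point of the circle comes from \cite{Szego,WW}. Our contribution is to reduce the theorem to versions of these ideas that can each be proved in a few lines. No result of the papers just cited is assumed below.

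\subsection{Reflected rays}

A reflected ray with horizontal slowness $p$ has traveltime $\tau(p)=2\int_0^h c^{-1}(1-p^2c^2)^{-1/2}\,dz$. Let $qF(q)\,dq$ be the total thickness of the layers whose slowness $1/c$ lies in $[q,q+dq]$. Then $\tau=AF$, where
\begin{equation}\label{eq:A}
AF(p)=2\int_{\underline p}^{\overline p}\frac{q^3F(q)}{\sqrt{q^2-p^2}}\,dq,\qquad A:L^2(\underline p,\overline p)\to L^2(p_*,p^*).
\end{equation}
Here $[\underline p,\overline p]$ is the range of $1/c$, and $[p_*,p^*]$ is the range of $p$ for which data are recorded. Throughout,
\[
0<p_*<p^*\le\underline p<\overline p .
\]
The case $p^*=\underline p$ is that of grazing rays.

\bigskip

Put $\Sigma=(\overline p^2+\underline p^2)/2$ and $\Delta=(\overline p^2-\underline p^2)/2$. The relation
\begin{equation}\label{eq:rho}
p^2=\Sigma-\Delta\,\frac{\rho+\rho^{-1}}2,\qquad 0<\rho\le1,
\end{equation}
maps $[p_*,p^*]$ increasingly onto an interval $[\rho_*,\rho^*]\subset(0,1]$, with $\rho^*=1$ exactly in the grazing case. The rates $\alpha\ge 1$ and $\beta>1$ of \cite{BD} are given by
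\begin{equation}\label{eq:rates}
\alpha=\frac1{\rho^*},\qquad \frac{\beta+\beta^{-1}}2=\frac{2+\rho_*+\rho^*}{\rho^*-\rho_*}.
\end{equation}

\begin{definition}
A discretization consists of orthogonal projectors $\mathcal P_M$ on $L^2(p_*,p^*)$ and $\mathcal Q_N$ on $L^2(\underline p,\overline p)$, of ranks $M$ and $N$. Let $\sigma_1$ and $\sigma_N$ be the maximum and the minimum of $\|\mathcal P_MAF\|$ over unit vectors $F$ in the range of $\mathcal Q_N$. The condition number is $\kappa_N=\sigma_1/\sigma_N$. The discretization is \emph{reasonable} when $\sigma_1\ge\frac12\|A\|$.
\end{definition}

Thus $\sigma_N$ is the $N$th singular value of $\mathcal P_MA\mathcal Q_N$, as in the proofs of \cite{BD}, and $\kappa_N=\infty$ if it vanishes. We write $X\lesssim Y$ when $X\le CY$ with $C$ depending only on $p_*,p^*,\underline p,\overline p$, and $X\asymp Y$ when $X\lesssim Y\lesssim X$.

\begin{theorem}\label{teo:main} Let $N\ge1$.
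\begin{itemize}
\item[(i)] Every reasonable discretization $(\mathcal P_M,\mathcal Q_N)$ satisfies
\begin{equation}\label{eq:lower1}
\kappa_N\gtrsim N\alpha^N
\end{equation}
and
\begin{equation}\label{eq:lower2}
\kappa_N\gtrsim N^{-1/2}\,e^{\sqrt{2N}}.
\end{equation}
\item[(ii)] Let $\mathcal Q_N$ project onto the polynomials in $q^2$ of degree at most $N-1$. Then there is a projector $\mathcal P_N$ of rank $N$ for which
\begin{equation}\label{eq:upper}
\kappa_N\lesssim N^{1/4}\beta^N.
\end{equation}
\end{itemize}
\end{theorem}

This is Theorem 1 of \cite{BD}, except that the right-hand side of (\ref{eq:lower2}) appears there as $N^{-1/4}e^{(1.2465\ldots)\sqrt N}$. Since $\sqrt2=1.4142\ldots$, the present bound is the stronger one.

\section{Theory for reflected rays}

This section contains the whole proof of Theorem \ref{teo:main}. The Hardy space $H^2$ consists of the power series $f(z)=\sum_{n\ge0}a_nz^n$ on the unit disk for which
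\[
\|f\|_{H^2}^2=\sum_{n\ge0}|a_n|^2=\lim_{r\uparrow1}\frac1{2\pi}\int_{-\pi}^{\pi}|f(re^{i\theta})|^2\,d\theta
\]
is finite. We use two textbook facts about the Legendre polynomials $P_n$. The functions $\sqrt{n+1/2}\,P_n$ form an orthonormal basis of $L^2(-1,1)$, and for $0\le\rho<1$,
\[
(1-2t\rho+\rho^2)^{-1/2}=\sum_{n\ge0}P_n(t)\rho^n\qquad\text{uniformly in }t\in[-1,1].
\]

\subsection{The traveltime as a power series}

Substitute $q^2=\Sigma-\Delta t$, with $-1\le t\le1$. To each $F\in L^2(\underline p,\overline p)$ we attach, linearly,
\[
g(t)=q^2F(q),\qquad a_n=\int_{-1}^1g(t)P_n(t)\,dt,\qquad f(z)=\sum_{n\ge0}a_nz^n.
\]

\begin{lemma}\label{lem:norms}
We have
\[
\|F\|^2\asymp\sum_{n\ge0}\Bigl(n+\frac12\Bigr)|a_n|^2,\qquad
\|AF\|^2\asymp\int_{\rho_*}^{\rho^*}|f(\rho)|^2(1-\rho^2)\,d\rho .
\]
\end{lemma}

\begin{proof}
Since $2q\,|dq|=\Delta\,|dt|$, we have $\|F\|\asymp\|g\|$, and the first claim is Parseval's identity. By (\ref{eq:rho}), $q^2-p^2=\frac{\Delta}{2\rho}(1-2t\rho+\rho^2)$. Hence, for $\rho<1$,
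\[
AF(p)=\sqrt{2\Delta\rho}\int_{-1}^1\frac{g(t)\,dt}{\sqrt{1-2t\rho+\rho^2}}=\sqrt{2\Delta\rho}\,f(\rho),
\qquad dp=\frac{\Delta}{4p\rho^2}(1-\rho^2)\,d\rho .
\]
The second claim follows because $p$ and $\rho$ are bounded above and away from zero.
\end{proof}

The weight $1-\rho^2$ is exactly the factor that occurs in the standard pointwise bound for $H^2$.

\begin{lemma}\label{lem:CS}
Let $f\in H^2$ vanish at $s_1,\dots,s_k\in(-1,1)$, counted with multiplicity, where $k\ge0$. Then for $|z|<1$,
\[
(1-|z|^2)\,|f(z)|^2\le|B(z)|^2\,\|f\|_{H^2}^2,\qquad B(z)=\prod_{j=1}^k\frac{z-s_j}{1-s_jz}.
\]
\end{lemma}

\begin{proof}
For $k=0$, that is $B=1$, this is the Cauchy--Schwarz inequality for $\sum a_nz^n$. In general, apply that case to $f/B$. This function is holomorphic in the disk, and it has the same norm as $f$ because $|B(z)|\to1$ uniformly as $|z|\to1$.
\end{proof}

With $B=1$ the two lemmas give $\|AF\|\lesssim\|f\|_{H^2}\lesssim\|F\|$, so $0<\|A\|<\infty$.

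\bigskip

Now take a reasonable discretization and any list of at most $N-1$ points $s_j\in(-1,1)$. Asking $f$ to vanish at them imposes at most $N-1$ linear conditions on $F$. Some unit vector $F$ in the range of $\mathcal Q_N$ therefore meets them all. Since $\sigma_N\le\|AF\|$ and $\sigma_1\ge\frac12\|A\|$, the two lemmas yield
\begin{equation}\label{eq:key}
\kappa_N^{-2}\lesssim\|f\|_{H^2}^2\int_{\rho_*}^{\rho^*}B(\rho)^2\,d\rho,
\qquad\text{where}\quad\sum_{n\ge0}\Bigl(n+\frac12\Bigr)|a_n|^2\lesssim1 .
\end{equation}
In particular $\|f\|_{H^2}\lesssim1$. It remains to choose the points.

\subsection{Exponential lower bound (\ref{eq:lower1}) on the condition number}

Put all $N-1$ points at the origin, so that $B(\rho)=\rho^{N-1}$. Then $a_n=0$ for $n<N-1$, whence $\|f\|_{H^2}^2\lesssim1/N$. By (\ref{eq:key}),
\[
\kappa_N^{-2}\lesssim\frac1N\int_0^{\rho^*}\rho^{2N-2}\,d\rho\lesssim N^{-2}\alpha^{-2N},
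\]
which is (\ref{eq:lower1}).

\subsection{Root-exponential lower bound (\ref{eq:lower2}) on the condition number}

As $\kappa_N\ge1$, we may assume $N\ge4$. Let $m\ge1$ be the largest integer with $2m(m+1)\le N$, so that $\sqrt{2N}-4\le2m\le\sqrt{2N}$. Choose the $2m(m+1)-1$ points $\tanh(j/m)$, for the integers $-m<j<2m^2+m$. The subtraction formula for $\tanh$ gives
\[
B(\tanh u)=\prod_j\tanh\Bigl(u-\frac jm\Bigr).
\]
If $0\le u<2m$, there are at least $m$ of the points $j/m$ in each of $(-\infty,u]$ and $(u,\infty)$, and on each side the $i$th nearest is within $i/m$ of $u$. Use $|\tanh v|\le|v|$ for the $m$ nearest on each side, and $|\tanh v|\le1$ for the others. By Stirling's formula,
\[
|B(\tanh u)|\le\Bigl(\frac{m!}{m^m}\Bigr)^2\lesssim m\,e^{-2m}.
\]
This covers $0\le\rho<\tanh2m$. The rest of $[0,1]$ has length $1-\tanh2m\le2e^{-4m}$, and $|B|\le1$ there. Hence (\ref{eq:key}) gives
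\[
\kappa_N^{-2}\lesssim\int_0^1B(\rho)^2\,d\rho\lesssim m^2e^{-4m}\lesssim N\,e^{-2\sqrt{2N}},
\]
which is (\ref{eq:lower2}).

\subsection{Upper bound (\ref{eq:upper}) on the condition number}

Let $F$ be a polynomial in $q^2$ of degree at most $N-1$. Then $g=q^2F$ is a polynomial in $t$ of degree at most $N$, so $a_n=0$ for $n>N$. We bound the polynomial $f$ first on ellipses, and then on the unit circle.

\bigskip

Put $\ell=(\rho^*-\rho_*)/2$. For $R>1$, the Joukowski map $J(w)=\frac12(\rho^*+\rho_*)+\frac\ell2(w+w^{-1})$ sends the circle $|w|=1/R$ onto the boundary of the filled ellipse
\[
E_R=\bigl\{z:\ |z-\rho_*|+|z-\rho^*|\le\ell\,(R+R^{-1})\bigr\}.
\]
Consider the polynomial $G(w)=(1-w^2)^2\,w^Nf(J(w))$. For $0\le\phi\le\pi$, the point $\rho=J(e^{\pm i\phi})$ runs over $[\rho_*,\rho^*]$, with
\[
|d\rho|=\ell\sin\phi\,d\phi,\qquad \ell^2\sin^2\phi=(\rho^*-\rho)(\rho-\rho_*)\le1-\rho^2 .
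\]
So, by Lemma \ref{lem:norms},
\[
\|G\|_{H^2}^2=\frac{16}\pi\int_0^\pi|f(\rho)|^2\sin^4\phi\,d\phi
\le\frac{16}{\pi\ell^3}\int_{\rho_*}^{\rho^*}|f(\rho)|^2(1-\rho^2)\,d\rho\lesssim\|AF\|^2 .
\]
Lemma \ref{lem:CS}, applied to $G$ with $B=1$, gives $|f(J(w))|\le(1-R^{-2})^{-5/2}R^N\|G\|_{H^2}$ for $|w|=1/R$. By the maximum principle,
\begin{equation}\label{eq:ellipse}
|f(z)|\lesssim R^N\|AF\|\qquad\text{for all }R\ge2\text{ and }z\in E_R .
\end{equation}

\bigskip

The definition (\ref{eq:rates}) of $\beta$ says that $-1$ lies on the boundary of $E_\beta$. The other points $z=-e^{i\theta}$, $|\theta|\le\pi$, of the unit circle lie in smaller ellipses. Indeed, let $\eps=\rho_*/(2\pi^2)$. For $r\in\{\rho_*,\rho^*\}$ we have $4r\ge\rho_*(1+r)^2$, and also $\sin^2(\theta/2)\ge\theta^2/\pi^2$, so
\[
|z-r|^2=(1+r)^2-4r\sin^2(\theta/2)\le(1+r)^2e^{-2\eps\theta^2}.
\]
Taking square roots and adding,
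\[
|z-\rho_*|+|z-\rho^*|\le\ell\,(\beta+\beta^{-1})\,e^{-\eps\theta^2}\le\ell\,(R+R^{-1}),\qquad R=\beta e^{-\eps\theta^2}.
\]
The last fraction in (\ref{eq:rates}) is at least $3$, so $\beta>5$ and $R>5e^{-1/2}>2$. Thus (\ref{eq:ellipse}) applies, and $|f(-e^{i\theta})|\lesssim\beta^Ne^{-\eps N\theta^2}\|AF\|$. Since $f$ has degree at most $N$, Lemma \ref{lem:norms} now gives
\[
\|F\|^2\lesssim N\|f\|_{H^2}^2\lesssim N\beta^{2N}\|AF\|^2\int_{-\infty}^\infty e^{-2\eps N\theta^2}\,d\theta\lesssim N^{1/2}\beta^{2N}\|AF\|^2 .
\]

\bigskip

In particular $A$ is injective on the range of $\mathcal Q_N$. Let $\mathcal P_N$ project onto the image of that range, which has dimension $N$. Then $\mathcal P_NAF=AF$ for all $F$ as above, so $\sigma_N\gtrsim N^{-1/4}\beta^{-N}$, while $\sigma_1\le\|A\|$. This proves (\ref{eq:upper}) and completes the proof of Theorem \ref{teo:main}. \qed

\section{Discussion}

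The ill-conditioning has a simple source. Among any $N$ independent perturbations of $F$ there is a combination that leaves $N-1$ chosen values of the analytically continued traveltime unchanged, and analyticity then keeps all the recorded traveltimes nearly unchanged. Grazing rays need no separate treatment, because the Jacobian $1-\rho^2$ cancels the growth that an $H^2$ function may have near $\rho=1$.

\bigskip

We chose the points for ease of computation, and we do not claim that $\sqrt2$ is optimal. Any other choice can be inserted in (\ref{eq:key}). For example, placing all the points at $\rho_*$ gives
\[
\kappa_N\gtrsim\Bigl(\frac{1-\rho_*\rho^*}{\rho^*-\rho_*}\Bigr)^N .
\]
This rate exceeds $\alpha$ whenever $\rho^*<1$, which agrees with the numerical evidence in \cite{BD} that (\ref{eq:lower1}) is not sharp.

\end{document}
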